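\documentclass[twocolumn,prd,amsmath,amssymb,floatfix]{revtex4}
\allowdisplaybreaks
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{\mathop{\rm tr}}

\begin{document}

\title{Critical behaviour of ($2+1$)-dimensional QED: gauge independence at all orders in $1/N$\\
and the Chern--Simons critical line at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linearized gap equation of ($2+1$)-dimensional QED with $N$ four-component fermions,
in an arbitrary non-local gauge and with a Chern--Simons term of arbitrary level $\kappa$.
To all orders in $1/N$, the resummed equation is shown to factorize uniquely into an invertible factor,
which carries the entire gauge dependence, and a quadratic polynomial in the index of the mass function,
which is fixed by the mass anomalous dimension. The critical flavour number $N_c$ is therefore gauge
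independent at every order. This had been derived only up to next-to-leading order (NLO), and for
$\kappa=0$. We then obtain $N_c$ at NLO in closed form for all $\kappa/N$. The known value $2.85$ is the
endpoint of this line, and at this order any non-zero integer level removes the instability for all integers
$N\geq2$. For $\kappa=0$, the next order can only give $N_c>2.26$ or no critical point.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is three-dimensional QED (QED$_3$) with the Euclidean Lagrangian
\be
{\cal L}=\bar\psi(\hat\partial-i\hat A)\psi+\frac{F_{\mu\nu}^2}{4e^2}
-\frac{i\kappa}{4\pi}\epsilon_{\mu\nu\rho}A_\mu\partial_\nu A_\rho\,,
\ee
where $\hat A=\sigma_\mu A_\mu$ and $\psi$ stands for $2N$ two-component spinors, equivalent to $N$
four-component ones. The theory is parity invariant when the Chern--Simons (CS) level $\kappa$ vanishes.
The mass term $m\bar\psi T\psi$, with $T={\rm diag}(1_N,-1_N)$, reduces the flavour group from $U(2N)$ to
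$U(N)\times U(N)$. We expand in $1/L$ at fixed $a$ and $\theta$, where
\be
L=\pi^2N\,,\qquad a=\frac{Ne^2}{8}\,,\qquad\theta=\frac{4\kappa}{\pi N}\,.
\ee

In the Schwinger--Dyson (SD) approach, dynamical chiral symmetry breaking (D$\chi$SB) sets in at the flavour
number $N_c$ where the index of the power-like solution of the linearized gap equation becomes complex.
We use this definition throughout. Its main difficulty is that a truncated gap equation depends on the gauge.

For $\kappa=0$, the leading order (LO) was solved by Appelquist {\it et al.}~\cite{ANW}, and Nash~\cite{Nash}
removed its gauge dependence by resumming the wave-function renormalization. At next-to-leading order (NLO),
Gusynin and Pyatkovskiy~\cite{GP} obtained the gauge-independent value $N_c=2.85$ from the dominant
asymptotics of the kernel. Kotikov and Teber computed the NLO equation exactly~\cite{KT16}. They reached
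the same value~\cite{KT19} by showing that the remaining gauge-dependent terms can be moved to order $1/N^3$.
Whether those terms cancel there was not examined.

Metayer and Teber~\cite{MT21,MT23} have since used, at any order, a quadratic gap equation built from the mass
anomalous dimension $\gamma_m$, which they describe as semi-phenomenological. Similar criteria have long been
advocated in four dimensions~\cite{ALM}. It has also been argued from the Landau--Khalatnikov--Fradkin (LKF)
transformation~\cite{LKF} that the exact $N_c$, if it exists, is gauge independent~\cite{Bashir}, but this
does not apply to truncations. For $\kappa\neq0$, the studies of the gap equation known to us are at
LO~\cite{HP,KM}.

Here we extend the result of Refs.~\cite{GP,KT19} in two ways. In Sec.~\ref{sec:all} we derive the quadratic
equation from the complete SD kernel, and show that the gauge dependence cancels at every order and for every
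$\theta$. In Sec.~\ref{sec:CS} we compute the NLO critical line $N_c(\theta)$.

\section{Leading order}

For $|q|\ll a$ we write the full inverse photon propagator, without gauge fixing, as
$\Pi_e|q|(\delta_{\mu\nu}-q_\mu q_\nu/q^2)-\Pi_o\epsilon_{\mu\nu\rho}q_\rho$. In the non-local $\xi$-gauge,
\begin{align}
D_{\mu\nu}(q)&=\frac{8\pi^2x}{|q|}\Big[\delta_{\mu\nu}-(1-\xi)\frac{q_\mu q_\nu}{q^2}\Big]
+8\pi^2y\,\frac{\epsilon_{\mu\nu\rho}q_\rho}{q^2}\,,\nonumber\\
x-iy&=\big[8\pi^2(\Pi_e+i\Pi_o)\big]^{-1}\,.
\label{D}
\end{align}
At LO, $\Pi_e=N/8$ and $\Pi_o=\kappa/2\pi$, so that $x=1/[L(1+\theta^2)]$ and $y=\theta x$.
The linearized equation for the mass function is
\be
\Sigma(p)=4(2+\xi)\,x\int_0^\infty\frac{dk\,\Sigma(k)}{\max(p,k)}\,.
\ee
For $\Sigma(p)\propto p^{-b}$ it becomes
\be
1=\frac{4(2+\xi)\,x}{u}\,,\qquad u\equiv b(1-b)\,.
\label{LO}
\ee
In the notation of Ref.~\cite{KT19}, $b=2\alpha$ and $u=4/\beta$. The index is complex for $u>1/4$.
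Nash's resummation replaces Eq.~(\ref{LO}) by $u=32x/3$, which gives
\be
N_c^{\rm LO}=\frac{128}{3\pi^2(1+\theta^2)}\,,
\label{NcLO}
\ee
with the $\theta$-dependence found in Ref.~\cite{HP}.

\section{Arbitrary order}
\label{sec:all}

In this section all quantities are formal series in $1/L$, and statements about convergence or analyticity
refer to each coefficient. We rely on two standard properties of the expansion.

The first is renormalizability. For momenta much smaller than $a$, both $\psi$ and $A_\mu$ have canonical
dimension one. Only the fermion field and mass need renormalization, and $x$ and $y$ do not run.
Renormalized Green functions are therefore homogeneous in the momenta. (For $\kappa\neq0$ the flavour-singlet
mass is tuned to zero.) The second is Weinberg's power counting, in the form of the large-momentum expansion
of Euclidean graphs~\cite{Weinberg}.

\subsection{Gap equation}

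Let $S$ be the full massless propagator, and perturb $S^{-1}$ by $T\Phi$. With
$\int_k=\int d^3k/(2\pi)^3$, the linearized SD equation is
\be
\Phi(p)=\int_k{\cal K}(p,k)\big[S(k)\Phi(k)S(k)\big]\,.
\label{SD}
\ee
Here ${\cal K}$ is the amputated, two-particle irreducible (2PI) fermion-antifermion kernel at zero total
momentum. Since $\tr T=0$, each of its graphs contains two open fermion lines, both of which join a leg of
momentum $p$ to a leg of momentum $k$. This formulation, and the scaling and symmetry of the kernel used
below, are taken from Ref.~\cite{GP}, which treats $\kappa=0$.

A rotationally covariant matrix has the form $\phi_1+i\phi_2\,\hat p/|p|$, and we identify it with the column
$\phi=(\phi_1,\phi_2)$. The unit matrix is the column $e_1$. We denote by $\top$ the adjoint with respect to
the symmetric form $\frac12\tr(XY)$. Scale invariance gives
\be
S(p)=|p|^{\eta-1}s\,,\quad
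{\cal K}(\lambda p,\lambda k)=\lambda^{-1-2\eta}{\cal K}(p,k)\,,
\ee
where $\eta=O(1/L)$ is the gauge-dependent anomalous dimension of the propagator. Multiplication by the
covariant matrix $s$ is a constant, self-adjoint operator on columns.

Setting $\Phi=|p|^{-\eta}\phi(|p|)$, Eq.~(\ref{SD}) becomes
\begin{align}
\phi(p)&=\int_0^\infty\frac{dk}{k}\,\sqrt{k/p}\;F(k/p)\,s^2\phi(k)\,,\label{SD1}\\
F(k/p)&=\frac{(pk)^{1/2+\eta}}{2\pi^2}\,\langle{\cal K}(p,k)\rangle\,.\nonumber
\end{align}
The average is over the direction of $k$, and $F$ is a $2\times2$ matrix. Closing both ends of ${\cal K}$
produces vacuum graphs with two marked lines. Their sum is symmetric in the two marks, so that
\be
F(1/z)=F(z)^\top\,.
\label{sym}
\ee

We need the behaviour of the complete kernel for $k\ll p$. Each term in the large-momentum expansion of a graph
corresponds to a connected hard subgraph through which $p$ flows. Let this subgraph have $f$ soft fermion legs
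and $n$ soft photon legs, besides the two legs of momentum $p$. Its dimension is $1-f-n$, while that of the
whole graph is $-1$. Up to logarithms, it therefore contributes at most
\be
p^{-1}(k/p)^{f+n-2}\,.
\ee
Both open lines have to leave the hard subgraph, so $f\geq2$, and the leading power requires $f=2$, $n=0$.
The two soft fermion legs then separate the hard subgraph from the rest of the graph. For an amputated 2PI
graph this is possible only if the hard subgraph is the whole graph. Hence ${\cal K}(p,0)$ is finite, and
\be
{\cal K}(p,k)={\cal K}(p,0)+O\big(k\,p^{-2}\ln^j(p/k)\big)
\label{soft}
\ee
for some $j$ that depends on the order.

The same counting shows that the vanishing total momentum is harmless. A soft subgraph attached by
$n_1,n_2\geq2$ lines to the two ends of the kernel has infrared degree $n_1+n_2-3>0$. The strongest singularity
at finite momenta is $|p-k|^{-1}$ times logarithms, which is integrable.

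In the leading term of Eq.~(\ref{soft}) the angular average acts only on $S\Phi S$, and projects it onto the unit
matrix. This term thus has rank one. Using Eq.~(\ref{sym}), there is a column $v=O(1/L)$ such that
\begin{align}
F(z)&=z^{1/2+\eta}\,v\,e_1^\top+O(z^{3/2}\ln^jz)\,,&&z\to0\,,\nonumber\\
F(z)&=z^{-1/2-\eta}\,e_1v^\top+O(z^{-3/2}\ln^jz)\,,&&z\to\infty\,.
\label{asym}
\end{align}

For $\phi\propto p^{-b}$, Eq.~(\ref{SD1}) gives the gap equation
\be
\det[1-K(b)]=0\,,\quad K(b)=\int_0^\infty\frac{dz}{z}\,z^{1/2-b}F(z)\,s^2\,.
\label{gap}
\ee
The integral converges for $0<{\rm Re}\,b<1$. Integrating the leading terms of Eq.~(\ref{asym}) explicitly, over
$z<1$ and $z>1$ respectively, we find
\be
K(b)=\frac{v\,e_1^\top s^2}{1-b+\eta}+\frac{e_1v^\top s^2}{b+\eta}+H(b)\,,
\label{poles}
\ee
where $H=O(1/L)$ is holomorphic in the wider strip $-1<{\rm Re}\,b<2$. All the multiple poles at $b=0$ and $b=1$
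that occur at fixed order thus come from expanding two simple poles in powers of $\eta$.

\subsection{Resummation}

The all-order form of Nash's resummation is to clear these two denominators. Their product is $u+\eta+\eta^2$,
so we define
\be
W=(u+\eta+\eta^2)\,\det[1-K(b)]\,.
\label{W}
\ee
Both residues in Eq.~(\ref{poles}) have rank one. The determinant is therefore of degree at most one in each of
$1/(b+\eta)$ and $1/(1-b+\eta)$, and $W$ is holomorphic in the strip.

By Eq.~(\ref{sym}), $K(1-b)=s^{-2}K(b)^\top s^2$, so $W$ is invariant under $b\to1-b$. It is then a holomorphic
function of $u$ on the image $\Omega$ of the strip. This domain contains the half-line $u>-2$, and in
particular both $u=0$ and the critical point $u=1/4$.

Since $K=O(1/L)$, we have $W=u+\sum_{n\geq1}W_n(u)L^{-n}$. We look for a factorization of Weierstrass type,
\begin{gather}
W=(u-u_m)\,R(u)\,,\label{fact}\\
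u_m=\sum_{n\geq1}\frac{u_n}{L^n}\,,\qquad R=1+\sum_{n\geq1}\frac{R_n(u)}{L^n}\,,\nonumber
\end{gather}
with constants $u_n$ and functions $R_n$ holomorphic in $\Omega$. At order $L^{-n}$ it requires
\be
uR_n(u)=u_n+W_n(u)+\sum_{j=1}^{n-1}u_jR_{n-j}(u)\,.
\ee
The right-hand side must vanish at $u=0$, which fixes $u_n$. Division by $u$ then gives a holomorphic $R_n$.
By induction, the factorization exists and is unique.

The series $R$ is invertible at every point of $\Omega$, including $u=1/4$. It can be divided out there without
treating $u$ as small, and the gap equation reduces to $u=u_m$.

\subsection{Gauge independence}

To identify $u_m$, we add the mass term $m\bar\psi T\psi$ and consider the vertex
$T\Gamma=\partial S^{-1}/\partial m$ at $m=0$. It is multiplicatively renormalized, so that
\be
\Gamma(p)=|p|^{-\tau}\phi_0\,,\qquad\tau=\eta+\gamma_m\,,
\label{vertex}
\ee
with $\phi_0=e_1+O(1/L)$. This defines $\gamma_m$, and $\bar\psi T\psi$ has dimension $2-\gamma_m$.

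At finite $a$, $\Gamma$ obeys Eq.~(\ref{SD}) with an additional constant term. We subtract this equation at two
parallel momenta $p$ and $p'$. The constant drops out. So does the leading large-$k$ term of the kernel, which
is independent of $p$ by Eqs.~(\ref{sym}) and (\ref{soft}). The subtracted integral converges, and we may let
$a\to\infty$ in it.

Let $w^\top=v^\top s^2$ and
\be
M(b)=1-K(b)+\frac{e_1w^\top}{b+\eta}\,.
\ee
Then $1-M$ is the integral in Eq.~(\ref{gap}) with the leading term at $z>1$ removed, and it converges near $b=0$.
Also $M=1+O(1/L)$, so $M$ is invertible. The subtracted equation reads
\be
(p^{-\tau}-p'^{-\tau})\,M(\gamma_m)\phi_0=e_1\,(w^\top\phi_0)\int_p^{p'}\frac{dk}{k^{1+\tau}}\,,
\ee
that is,
\be
\tau\,M(\gamma_m)\,\phi_0=e_1\,(w^\top\phi_0)\,.
\label{sub}
\ee
The first component gives $w^\top\phi_0=\tau[1+O(1/L)]$. Since $\tau=4(2+\xi)x+O(L^{-2})$, this is a non-zero
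series for $\xi\neq-2$. Acting on Eq.~(\ref{sub}) with $w^\top M^{-1}$ and cancelling $w^\top\phi_0$, we obtain
\be
\gamma_m+\eta=w^\top M(\gamma_m)^{-1}e_1\,.
\label{root}
\ee
All coefficients are polynomials in $\xi$, so this also holds at $\xi=-2$.

On the other hand, the determinant formula for a rank-one perturbation gives
\be
W=(1-b+\eta)\,\big[b+\eta-w^\top M^{-1}e_1\big]\det M\,.
\ee
By Eq.~(\ref{root}), $W$ vanishes at $b=\gamma_m$. As $R$ is invertible, $u_m=\gamma_m(1-\gamma_m)$.

It remains to recall why $\gamma_m$ does not depend on $\xi$. The LKF transformation~\cite{LKF} multiplies the
position-space propagator by a scalar factor that is independent of $m$. At distances $r\gg1/a$ this factor is
proportional to $r^{-4\xi x}$. By Eq.~(\ref{vertex}), the terms of order $m^0$ and $m^1$ in the propagator scale
as $r^{-2-\eta}$ and $r^{-1-\eta+\gamma_m}$. Both exponents are shifted by the same amount, so $\eta$ changes by
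$4\xi x$ and $\gamma_m$ is unchanged.

We have thus shown that, to all orders in $1/N$ and for all $\xi$ and $\theta$,
\be
\det[1-K(b)]=\frac{b(1-b)-\gamma_m(1-\gamma_m)}{(b+\eta)(1-b+\eta)}\;R(u)\,.
\label{main}
\ee
The gauge parameter enters only through the denominator, which the resummation removes, and through the
invertible factor $R$. Writing $\gamma_m=\sum_j\gamma_jL^{-j}$, the critical value at order $n$ is the largest
positive root of
\be
\sum_{j=1}^n\frac{u_j}{L_c^j}=\frac14\,,\qquad u_j=\gamma_j-\sum_{i=1}^{j-1}\gamma_i\gamma_{j-i}\,.
\label{crit}
\ee
It is gauge independent for every $n$.

\subsection{The parity-invariant case}

For $\kappa=0$ the matrix $K$ is diagonal. The element $K_{22}$ has no pole, so $1-K_{22}$ is part of $R$, and
Eq.~(\ref{poles}) reduces to
\be
K_{11}=\frac{c}{u+\eta+\eta^2}+H_{11}(u)\,,\qquad c=\sum_{j\geq1}\frac{c_j}{L^j}\,.
\label{K11}
\ee
This can be tested against the exact NLO result~\cite{KT16,KT19}, which in our variables is
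\begin{align}
K_{11}&=\frac{c_1}{Lu}+\frac1{L^2}\Big[8\tilde S(\alpha,\xi)+\frac{c_2}{u}
+\Big(\frac83-4\xi\Big)\frac{c_1}{u^2}\Big]\,,\nonumber\\
c_1&=4(2+\xi)\,,\qquad\hat\Pi=\frac{92}9-\pi^2\,,\nonumber\\
c_2&=16\Big(\xi^2-\frac43\xi-\frac{16}3\Big)-8(2+\xi)\hat\Pi\,.
\end{align}
Here $\tilde S$ is gauge dependent and regular at $\alpha=0$. The coefficients of $\eta$ are~\cite{Gracey,KT16}
\be
\eta_1=4\xi-\frac83\,,\qquad\eta_2=\frac{64}{27}+8\Big(\frac23-\xi\Big)\hat\Pi\,.
\ee
The double pole has the coefficient $-\eta_1c_1$, as Eq.~(\ref{K11}) demands. Expanding
$u_m+\eta+\eta^2=c/[1-H_{11}(u_m)]$ gives
\begin{align}
u_1&=c_1-\eta_1=\frac{32}3\,,\nonumber\\
u_2&=c_2-\eta_2-\eta_1^2=-\frac{64}3\Big(\frac{40}9+\hat\Pi\Big)\,,\nonumber\\
u_3&=c_3-\eta_3-2\eta_1\eta_2+32(2+\xi)\,\tilde S(0,\xi)\,.
\end{align}
The first two lines reproduce $N_c=2.85$. The third contains the term that was postponed in Ref.~\cite{KT19}.
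By Eq.~(\ref{main}), its gauge dependence cancels against that of $c_3-\eta_3-2\eta_1\eta_2$.

The number $u_3$ is not known, but its possible effect is restricted. For $n=3$, Eq.~(\ref{crit}) reads
\be
u_3=f(L_c)\,,\qquad f(L)=\tfrac14L^3-u_1L^2-u_2L\,.
\ee
The cubic $f$ has its local minimum at
\be
L_*=\frac{16}9\Big(8+\sqrt{9\pi^2-68}\Big)\approx22.34\,.
\ee
Since $f(L_*)\approx-250<f(0)$, this is its minimum over $L>0$. If $u_3<f(L_*)$, there is no critical point at this
order. Otherwise $L_c\geq L_*$, that is, $N_c>2.26$. The second case occurs for $\gamma_3\gtrsim-5.9$.

\section{Next-to-leading order with a Chern--Simons term}
\label{sec:CS}

By Eq.~(\ref{crit}), we need only $\gamma_m$ to order $1/L^2$. We use the full photon propagator (\ref{D}).
Fermion loops with an odd number of photon legs vanish by charge conjugation, and a loop attached to the open
line by four photons is of order $1/L^3$. Parity reverses $y$ and $\Pi_o$, but leaves $x$, $\Pi_e$ and $\gamma_m$
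unchanged. To the required accuracy, therefore,
\begin{gather}
\Pi_e=\frac N8\big(1+2\hat\Pi x\big)\,,\qquad\Pi_o=\frac N8\big(\theta+2\tilde\Pi y\big)\,,\label{Pi}\\
\gamma_m=\frac{32}3\,x+\frac{512}{27}\,x^2+C\,y^2\,.\label{gxy}
\end{gather}
The even polarization is taken from Refs.~\cite{Gracey,GP}. The terms in $x$ in Eq.~(\ref{gxy}) are the two-loop
result for quenched reduced QED: Eq.~(3.17a) of Ref.~\cite{MT21} with $N=0$, $\varepsilon_e=1/2$ and
$\bar\alpha_r=x$.

The constants $\tilde\Pi$ and $C$ come from two-loop graphs with the propagator
$g\,\epsilon_{\mu\nu\rho}q_\rho/q^2$, where $g=8\pi^2y$. Such graphs were studied in Refs.~\cite{ST,CFW,DGLW}, in the
last of these with both parts of Eq.~(\ref{D}). We evaluate them directly, in order to fix the sign of
$\tilde\Pi$ relative to $\theta$ and to isolate the non-singlet channel. The free propagator is $-i\hat k/k^2$ and
the vertex is $i\sigma_\mu$. For any $2\times2$ matrix $X$,
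\be
\epsilon_{\mu\nu\rho}q_\rho\,\sigma_\mu X\sigma_\nu=i\big[\hat q\tr X-\tr(\hat qX)\big]\,.
\label{fierz}
\ee
With $G=|k\times l|^2$, the basic integrals are
\be
\int_l\frac1{l^2(k+l)^2}=\frac1{8|k|}\,,\qquad\int_l\frac{G}{l^4(k+l)^2}=\frac{|k|}{16}\,.
\label{ints}
\ee

\subsection{Polarization operator}

Let $p$ be the external momentum, $k'=k+p$, $l'=l+p$ and $q=k-l$, and let $\perp$ denote components orthogonal to
$p$. We regularize the photon line by a factor $|q|^{-\Delta}$, which preserves gauge invariance. We apply
Eq.~(\ref{fierz}), symmetrize the vertex graph in $k\leftrightarrow l$, and use $2k\cdot k'=k^2+k'^2-p^2$.
The three two-loop graphs then add $2Ng(J_1+J_2+J_3)$ to $\Pi_o$, where, as $\Delta\to0$,
\begin{align}
J_1&=\int_{k,l}\frac{p^2q_\perp^2}{k^2k'^2l^2l'^2q^2}=\frac1{64}-\frac1{16\pi^2}\,,\nonumber\\
J_2&=-4\int_{k,l}\frac{k_\perp\cdot l_\perp}{k^2k'^2l^2l'^2|q|^\Delta}=-\frac1{24\pi^2}\,,\\
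J_3&=\int_{k,l}\frac{4\,l_\perp\cdot q_\perp-8(k\cdot q)(l'\cdot p)/p^2}{k^2l^2l'^2|q|^{2+\Delta}}
=\frac1{6\pi^2}\,.\nonumber
\end{align}
In $J_1$, the identities $p^2q_\perp^2=p^2q^2-(q\cdot p)^2$ and $2q\cdot p=k'^2-k^2-l'^2+l^2$ leave only
successive one-loop integrals. The integral $J_3$ is already of this type. Only the region of large momenta
contributes to $J_2$, and there $\int_kk_\mu k^{-4}|q|^{-\Delta}\simeq\Delta\,l_\mu/(32|l|^{1+\Delta})$.
The sum is $(4+\pi^2)/(64\pi^2)$, so that
\be
\tilde\Pi=4+\pi^2\,,
\label{Pit}
\ee
which is the constant known from Refs.~\cite{ST,DGLW}.

\subsection{Mass anomalous dimension}

At one loop, Eqs.~(\ref{fierz}) and (\ref{ints}) give
\be
S(k)=-\frac{i\hat k}{k^2}-\frac{g}{8|k|}\,,\qquad\Gamma(k)=1+\frac{ig\,\hat k}{8|k|}\,.
\label{oneloop}
\ee
These contain no logarithm, and by the Ward identity the photon vertex has no divergence either. The two-loop
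graphs thus have only an overall logarithm, which can be extracted at zero external momentum. We write their
contribution to $S^{-1}$ as
\be
g^2\big(\lambda_V\,i\hat p+\lambda_S\,mT\big)\int_k|k|^{-3}\,,
\ee
so that $Cy^2=g^2(\lambda_S-\lambda_V)/(2\pi^2)$.

The rainbow graph is obtained by inserting Eq.~(\ref{oneloop}) into the one-loop integrals. The term of order $g$
in $S\Gamma S$ is $ig\hat k/(8|k|^3)$, and the self-energy becomes
$-\frac i4g^2\int_k(\hat p-\hat k)/[|k|(p-k)^2]$. Hence
\be
\lambda_S^{\rm r}=\frac14\,,\qquad\lambda_V^{\rm r}=-\frac1{12}\,.
\ee

With $n=k+l$, the crossed graph contributes $-g^2\int_{k,l}E[S(k),S(n),S(l)]/(k^2l^2)$ to $S^{-1}$, where
\begin{align}
E[X,Y,Z]&=\epsilon_{\mu\nu\rho}k_\rho\,\epsilon_{\alpha\beta\delta}l_\delta\,
\sigma_\mu X\sigma_\alpha Y\sigma_\nu Z\sigma_\beta\nonumber\\
&=\hat kZ\,[\hat l,YX]-Z\,[\hat l,Y\hat kX]\,.
\end{align}
We replace each propagator in turn by $-S(mT+i\hat p)S$. All terms then have the denominator $k^4l^4n^2$.
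For the mass insertions, the numerators are
\be
\tfrac12\tr E[1,\hat n,\hat l]=\tfrac12\tr E[\hat k,1,\hat l]=\tfrac12\tr E[\hat k,\hat n,1]=2G\,.
\ee
For the momentum insertions, one argument $\hat h$ of $E[\hat k,\hat n,\hat l]$ is replaced by
$\hat h\sigma_\lambda\hat h/h^2$, and we project with $\frac16\tr\sigma_\lambda$. Each outer line gives $-2G/3$,
and the middle line gives
\be
\tfrac13\big[8k^2l^2-2G-4(k^2+l^2)\,G/n^2\big]\,.
\ee
Both $G$ and the measure are symmetric under permutations of $(k,l,-n)$, so Eq.~(\ref{ints}) covers every term:
\be
\lambda_S^{\rm c}=\frac38\,,\qquad
\lambda_V^{\rm c}=\frac13\Big(1-\frac6{16}-\frac8{16}\Big)=\frac1{24}\,.
\ee
Altogether $\lambda_S-\lambda_V=2/3$, and
\be
C=\frac{64\pi^2}3\,.
\label{C}
\ee

Setting $t=\theta^2$, Eqs.~(\ref{D}) and (\ref{Pi}) give
\be
x=\frac1{L(1+t)}-\frac{2\big[\hat\Pi(1-t)+2\tilde\Pi t\big]}{L^2(1+t)^3}+O(L^{-3})\,,
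\ee
while $y$ is needed only at LO. From Eqs.~(\ref{gxy}), (\ref{Pit}) and (\ref{C}) we obtain
\begin{align}
\gamma_1&=\frac{32}{3(1+t)}\,,\nonumber\\
\gamma_2&=\frac{64}{27}\,\frac{9\pi^2(1-t)^2-28(3-t)}{(1+t)^3}\,.
\label{gamma}
\end{align}
At $t=0$ this is Gracey's result~\cite{Gracey}, $\gamma_2=64(3\pi^2-28)/9$.

\subsection{Gap equation}

At NLO, Eq.~(\ref{crit}) can be written as $(L_c/2-\gamma_1)^2=\gamma_2$. Its larger root is
$L_c=2\gamma_1+2\sqrt{\gamma_2}$, which gives the gauge-independent critical line
\begin{subequations}
\label{Nc}
\begin{align}
N_c(\theta)&=\frac{64}{3\pi^2(1+\theta^2)}\Big(1+\sqrt{d(\theta)}\Big)\,,\\
d(\theta)&=\frac{9\pi^2(1-\theta^2)^2-28(3-\theta^2)}{48(1+\theta^2)}\,.
\end{align}
\end{subequations}
For $\theta=0$ we recover $N_c=2.8469$. For small $\theta$, $N_c\approx2.85-13.8\,\theta^2$, which falls about three
times faster than Eq.~(\ref{NcLO}).

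The function $d$ vanishes at $\theta_-\approx0.181$ and $\theta_+\approx1.285$, so there are three regimes.

(i) For $|\theta|\leq\theta_-$, $N_c$ decreases monotonically from $2.85$ to $2.09$.

(ii) For $\theta_-<|\theta|<\theta_+$, the index is real for every $N$ and there is no critical point.

(iii) For $|\theta|\geq\theta_+$, a root exists again. In this range $2\gamma_1<8.05$. Both $(t-1)^2/(1+t)^3$ and
$(t-3)/(1+t)^3$ are largest at $t=5$, so $2\sqrt{\gamma_2}<8.06$. Hence $N_c<1.64$.

Now let $\kappa$ be a non-zero integer. Regime (i) then requires $N>7$, which is above $N_c$. In regimes (ii) and
(iii) there is no instability for $N\geq2$. At NLO, therefore, {\it the symmetric solution is stable for every
integer $N\geq2$ and every integer $\kappa\neq0$}. This reverses the LO prediction (\ref{NcLO}), according to which
D$\chi$SB occurs at $\kappa=\pm1$ for $N=2$ and $N=3$.

\section{Conclusion}

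The factorization (\ref{main}) extends the cancellation of the gauge dependence found in Refs.~\cite{GP,KT19}
from NLO to all orders of the $1/N$ expansion, and to an arbitrary CS level. For QED$_3$, it also derives from the
SD equation the quadratic gap equation used in Refs.~\cite{MT21,MT23}. As an application we obtained the NLO
critical line (\ref{Nc}), of which, to our knowledge, only the point $\theta=0$ was known.

These results hold order by order, and we have not shown that the successive values of $N_c$ converge. Nor have
we computed $\gamma_3$, so $2.85$ remains the highest-order value at $\kappa=0$. Gauge independence does not make a
truncation accurate at $N\sim2$, where the lattice study~\cite{KN} finds no condensate. Finally, the linearized
equation tests only the local stability of the symmetric solution. It does not exclude a first-order transition,
such as the one found at LO for $\kappa\neq0$ in Ref.~\cite{KM}.

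\begin{thebibliography}{99}

\bibitem{ANW} T.~Appelquist, D.~Nash and L.~C.~R.~Wijewardhana, Phys.\ Rev.\ Lett.\ {\bf 60}, 2575 (1988).

\bibitem{Nash} D.~Nash, Phys.\ Rev.\ Lett.\ {\bf 62}, 3024 (1989).

\bibitem{GP} V.~P.~Gusynin and P.~K.~Pyatkovskiy, Phys.\ Rev.\ D {\bf 94}, 125009 (2016), arXiv:1607.08582.

\bibitem{KT16} A.~V.~Kotikov and S.~Teber, Phys.\ Rev.\ D {\bf 94}, 114011 (2016), arXiv:1609.06912.

\bibitem{KT19} A.~V.~Kotikov and S.~Teber, Addendum to Ref.~\cite{KT16}, arXiv:1902.03790.

\bibitem{MT21} S.~Metayer and S.~Teber, JHEP {\bf 09}, 107 (2021), arXiv:2107.07807.

\bibitem{MT23} S.~Metayer and S.~Teber, ``Critical properties of three-dimensional many-flavour QEDs'',
arXiv:2310.07385, Sec.~5.1.

\bibitem{ALM} T.~Appelquist, K.~Lane and U.~Mahanta, Phys.\ Rev.\ Lett.\ {\bf 61}, 1553 (1988);
A.~G.~Cohen and H.~Georgi, Nucl.\ Phys.\ B {\bf 314}, 7 (1989).

\bibitem{LKF} L.~D.~Landau and I.~M.~Khalatnikov, Sov.\ Phys.\ JETP {\bf 2}, 69 (1956);
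E.~S.~Fradkin, Sov.\ Phys.\ JETP {\bf 2}, 361 (1956).

\bibitem{Bashir} A.~Bashir, A.~Raya, S.~S\'anchez-Madrigal and C.~D.~Roberts, Few Body Syst.\ {\bf 46}, 229 (2009),
arXiv:0905.1337.

\bibitem{HP} D.~K.~Hong and S.~H.~Park, Phys.\ Rev.\ D {\bf 47}, 3651 (1993).

\bibitem{KM} K.-I.~Kondo and P.~Maris, Phys.\ Rev.\ D {\bf 52}, 1212 (1995), arXiv:hep-ph/9501280;
see also D.~K.~Hong, arXiv:hep-th/9708027.

\bibitem{Weinberg} S.~Weinberg, Phys.\ Rev.\ {\bf 118}, 838 (1960);
V.~A.~Smirnov, {\it Applied Asymptotic Expansions in Momenta and Masses} (Springer, 2002).
The idea of controlling the mass function through the 2PI kernel with one pair of legs at zero momentum
goes back, in four dimensions, to K.~Johnson, M.~Baker and R.~Willey, Phys.\ Rev.\ {\bf 136}, B1111 (1964).

\bibitem{Gracey} J.~A.~Gracey, Phys.\ Lett.\ B {\bf 317}, 415 (1993); Nucl.\ Phys.\ B {\bf 414}, 614 (1994).

\bibitem{ST} V.~P.~Spiridonov and F.~V.~Tkachov, Phys.\ Lett.\ B {\bf 260}, 109 (1991).

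\bibitem{CFW} W.~Chen, G.~W.~Semenoff and Y.-S.~Wu, Phys.\ Rev.\ D {\bf 46}, 5521 (1992);
W.~Chen, M.~P.~A.~Fisher and Y.-S.~Wu, Phys.\ Rev.\ B {\bf 48}, 13749 (1993).

\bibitem{DGLW} L.~Di~Pietro, D.~Gaiotto, E.~Lauria and J.~Wu, JHEP {\bf 05}, 091 (2019), arXiv:1902.09567.

\bibitem{KN} N.~Karthik and R.~Narayanan, Phys.\ Rev.\ D {\bf 93}, 045020 (2016), arXiv:1512.02993.

\end{thebibliography}

\end{document}
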